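# Knotted globular ring polymers: how the surface makes relative knot frequencies diverge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of collapsed rings on the cubic lattice have suggested that the frequency of each knot, relative to the unknot, tends to a finite and temperature-independent limit for long chains. We prove that no finite limit exists, at any temperature. For interacting self-avoiding rings of $N$ steps, adding $f$ prime factors to any knot multiplies the partition function by at least a constant times $N^{2f/3}$, at the price of a fixed number of extra steps. At equal lengths the same growth holds outside a set of lengths of arbitrarily small density, and at all large lengths if the usual asymptotic form applies. The constants are explicit and depend on the minimal lattice lengths of the added factors. The proof shows that every ring, however compact, offers order $N^{2/3}$ places on its surface where a tight knot can be tied. As consequences, the entropic exponent cannot be independent of the knot, no knot has a limiting rank, and the topological bias in translocation grows without bound.

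## 1. Introduction

A basic task of topological polymer statistics is to find how the knot type of a ring polymer enters its free energy. Since the frequency $P_{k,N}$ of a given knot $k$ among long $N$-step rings is very small, the informative quantities are ratios of frequencies. These ratios also govern the entropic forces between portions of a molecule that hold different knots.

For swollen rings, each prime factor of the knot is believed to be localized and to slide along the chain. This leads to the knot entropy conjecture [1]: for a knot with $f$ prime factors, $P_{k,N}/P_{\emptyset,N}$ grows as $N^{f}$, where $\emptyset$ is the unknot. Beaton et al. proved this, up to constants, in the $2\times1$ lattice tube [2]. In the full cubic lattice, the best comparison we know of is the concatenation bound of Soteros, Sumners and Whittington [3]; see the survey in Ref. [2]. It says that there are at least as many rings of type $k$ and length $N+b_k$ as unknots of length $N$, for a suitable constant $b_k$. It contains no growing factor.

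A different picture has been proposed for globular rings, where simulations indicate that knots are delocalized [4,5]. Baiesi, Orlandini and Stella [6,7] concluded that below the $\Theta$ temperature

$$
\ln\frac{P_{k,N}}{P_{\emptyset,N}}\simeq \ln\frac{A_k}{A_\emptyset}-\frac{M_k(T)}{N}. \tag{1}
$$

Here $A_k/A_\emptyset$ is finite and independent of $T$, and $M_k$ is linked to the minimal length of the knot. All knots, prime or composite, would then share the same entropic exponent and form a finite asymptotic spectrum.

In the present work we show that Eq. (1) cannot hold asymptotically in the model for which it was proposed. For every temperature, every knot $k$ and every knot $J$ with $f\ge1$ prime factors, we prove

$$
\frac{P_{k\#J,N}}{P_{k,N}}\ \ge\ \text{const}\cdot N^{2f/3} \tag{2}
$$

outside a set of lengths of arbitrarily small density. With a fixed shift between the two lengths, the corresponding bound on partition functions holds for every large $N$. No asymptotic form is assumed. At $T=\infty$ this improves the bound of Ref. [3] by two thirds of the conjectured power of $N$.

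Three ideas come from earlier work. Inserting a knotted pattern and counting the ways to undo the insertion is the strategy of the lower bound in Ref. [2]. Gaining a surface factor from the number of ways to join two objects goes back to Madras [8], who treated lattice trees, animals and planar polygons. Hammond [9] used polygon joining to obtain bounds valid for most lengths. The difficulty here is that the usual rerouting of a dense chain changes its knot, and that no pattern theorem is available for unknots in the full lattice. We replace it by a deterministic lemma: a strand can always be drawn into a large enough adjacent empty region without changing the topology.

The article is organized as follows. The next section defines the model and the constructions. Section *Relative frequencies and free energies* contains the main inequalities. Section *The role of prime factors and minimal lengths* draws their consequences for the knot spectrum, and Section *Effects of the surface entropy in translocation* treats two loops separated by a wall. We end with conclusions and open points.

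## 2. Model and Constructions

A ring is an oriented self-avoiding polygon in $\mathbb Z^3$. Its length is always even. A *contact* is a pair of neighboring occupied sites not joined by a step, and $c(\omega)$ is the number of contacts of the ring $\omega$. For $\beta=1/T\in[0,\infty)$ we put

$$
Z_{k,N}=\sum_{\omega}e^{\beta c(\omega)},\qquad P_{k,N}=\frac{Z_{k,N}}{\sum_{k'}Z_{k',N}}, \tag{3}
$$

where the first sum runs over rings of length $N$ and knot type $k$, up to translation.

Knot types are oriented, and mirror images are distinguished. Dropping these distinctions merges at most four types with equal partition functions, so it changes ratios by a bounded factor. We write $\ell_k$ for the minimal length of a ring of type $k$. Distances are measured in the norm $\|x\|=|x_1|+|x_2|+|x_3|$, and the third axis is called vertical.

A polyhedral ball *holds* $J$ if it meets the ring in a single arc which, closed along the boundary of the ball, has type $J$. We use three published facts.

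- **(F1)** Every oriented knot is a connected sum of prime knots, uniquely up to order [10]. Hence, for $J$ prime, the number of disjoint balls holding $J$ is at most the multiplicity of $J$ in the knot type of the ring.
- **(F2)** Every nontrivial knot $J$ has $\ell_J\ge24$ [11].
- **(F3)** For finite $V\subset\mathbb Z^3$, the product of the sizes of its three coordinate projections is at least $|V|^2$ [12]. Hence, for some axis, at least $|V|^{2/3}$ lattice lines parallel to it meet $V$.

### 2.1 Fixed topology

We use two moves of the BFACF algorithm [13].

- A *push* replaces a step $vu$ by the path $v,\,v+e,\,u+e,\,u$. Here $e$ is a unit lattice vector perpendicular to the step, and $v+e$, $u+e$ must be vacant.
- A *flip* replaces a right-angled corner $v,u,v'$ by $v,w,v'$. Here $w=v+v'-u$ must be vacant.

Each move sweeps a unit square that meets the ring only along the replaced path, so it preserves the knot type. A push adds two steps, keeps all contacts and creates at least one. A flip keeps the length and destroys at most four contacts.

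A dense surface can block many of these moves. The following lemma shows that it cannot block all of them.

**Lemma 1.** *Let the site $p$ be at distance $d\ge4$ from a ring. Then a single push or flip produces a ring with exactly one vertex at distance $d-1$ from $p$ and all other vertices at distance at least $d$. The new vertices are within distance $d$ of $p$, and each deleted step has an endpoint at distance $d$.*

*Proof.* Take $p=0$. Let $A$ be the set of vertices of the ring of norm $d$, and let $U$ be the set of vertices joined to $A$ by a step. The norms of neighboring sites differ by exactly one, so every $u\in U$ has norm $d+1$. Its *inner neighbors* are the sites $u^{(i)}=u-\operatorname{sgn}(u_i)e_i$ with $u_i\neq0$. They have norm $d$. There are two favorable cases.

(i) Some $u\in U$ is joined by steps to two inner neighbors $u^{(i)}$ and $u^{(j)}$. Then $u^{(i)}+u^{(j)}-u$ has norm $d-1$ and is vacant. The flip at $u$ has the required effect.

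(ii) Some $u\in U$, joined by a step to $v=u^{(i)}$, has a vacant inner neighbor $u^{(j)}$. Then $j\ne i$ and $v_j=u_j\ne0$. The site $v-\operatorname{sgn}(u_j)e_j$ therefore has norm $d-1$ and is vacant. Pushing $vu$ along $-\operatorname{sgn}(u_j)e_j$ has the required effect.

Suppose neither case occurs. Exactly $2|A|$ steps join $A$ to $U$, so the failure of (i) gives $|U|=2|A|$. The failure of (ii) means that all inner neighbors of each $u\in U$ lie in $A$.

Let each $u\in U$ send mass $|u_i|/(d+1)$ to $u^{(i)}$, for a total mass of one. Consider a vertex $v\in A$. Along axis $i$ it has one neighbor of norm $d+1$ if $v_i\neq0$, and two if $v_i=0$. Each of them sends $v$ at most $(|v_i|+1)/(d+1)$. At most two coordinates of $v$ vanish, so $v$ receives at most

$$
\frac{d+3+2}{d+1}<2 . \tag{4}
$$

Thus $|U|<2|A|$, a contradiction. ∎

### 2.2 Variable topology

We now draw out a finger and tie a knot at its tip. Fix a prime knot $J$ and a ring $\tau$ of type $J$ and length $\ell=\ell_J$. Put

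$$
h=\ell/2+2,\qquad d=3h+4=3\ell/2+10 . \tag{5}
$$

**Lemma 2.** *Let $\omega$ be a ring of type $k$ and length $N$, and let $p$ be a site at distance $d$ from it. To each such pair one can assign a ring $\eta(\omega,p)$, in a way that commutes with translations, with the following properties.*

*(a) The ring $\eta$ has type $k\#J$ and length $N+2\ell+6$, and $c(\eta)\ge c(\omega)$. The factor $J$ is held by a ball of diameter less than $2h$.*

*(b) Every new vertex is within distance $d$ of $p$. Every deleted step of $\omega$ has an endpoint within distance $d$ of $p$.*

*(c) Each ring arises from at most $2\cdot10^4\,\nu\,\ell^5$ pairs $(\omega,p)$, where $\nu$ is the multiplicity of $J$ in $k\#J$.*

*Proof.* We use coordinates centered at $p$ and make all choices by a fixed rule in these coordinates.

*First move.* Lemma 1 gives a ring $\omega'$ with a unique vertex $v$ of norm $d-1=3(h+1)$. The norm is affine along each lattice edge, so every point of the curve $\omega'$ has norm at least $d-1$. Some coordinate of $v$ has modulus at least $h+1$. After a proper rotation of the axes we may assume $v_3\le-(h+1)$.

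*The finger.* The site $v+e_3$ has norm $d-2$ and is vacant. Hence one of the two steps at $v$, say $vu$, is horizontal, and $\|u\|=d$. For $1\le j\le h+1$,

$$
\|v+je_3\|=d-1-j,\qquad \|u+je_3\|=d-j .
$$

These sites have norm at most $d-1$ and differ from $v$, so they are vacant.

Push the step upward $t$ times, with $t=h$ if the first move was a push and $t=h+1$ if it was a flip. In both cases $h+1$ pushes have been made in total. The resulting ring $\omega''$ has type $k$ and length $N+\ell+6$. The tip of its finger joins $v^*=v+te_3$ to $u^*=u+te_3$, and $\|v^*\|\le d-1-h$.

*The knot.* Consider the convex polyhedron

$$
B=\left\{x\in\mathbb R^3:\ \|x-v^*\|\le h-\tfrac12,\ \ x_3\ge v^*_3+\tfrac12\right\}. \tag{6}
$$

Its points have norm at most $d-\frac32$, so it misses $\omega'$. It lies above the finger, so it also misses $\omega''$.

The lowest layer of $\tau$ contains a horizontal step. Rotate $\tau$ about the vertical axis and translate it so that this step joins $v^*+e_3$ to $u^*+e_3$, oriented opposite to the tip. Every point of $\tau$ is then within distance $\ell/2+1=h-1$ of $v^*$, at height at least $v_3^*+1$. So $\tau$ lies in the interior of $B$. Delete the two parallel steps and insert the two vertical steps joining their ends. This defines $\eta$.

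The ball $B$ meets $\eta$ in a single arc. Closing this arc by a segment in the bottom face of $B$ gives a curve isotopic to $\tau$. Closing the complementary arc by the same segment gives a curve isotopic to $\omega''$. Hence $B$ holds $J$, and $\eta$ has type $k\#J$ and length $N+2\ell+6$.

The last operation destroys no contact of $\omega''$, so $c(\eta)\ge c(\omega)-4+(h+1)\ge c(\omega)$. This proves (a). Property (b) follows from Lemma 1 and the norms computed above.

*Undoing the construction.* Fix $\eta$. The pair $(\omega,p)$ is determined by the following data.

1. **The site $v^*$.** Each candidate comes with a ball holding $J$, contained within distance $h-\frac12$ of it. Candidates at distance at least $2h$ have disjoint balls. By (F1), a maximal family of candidates with mutual distances at least $2h$ has at most $\nu$ members. Every candidate is within $2h-1$ of a member. This leaves at most $\nu(4h-1)^3=\nu(2\ell+7)^3$ choices.
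2. **The direction of the finger and the vector $u^*-v^*$.** There are $24$ choices. They determine $\omega''$.
3. **The kind of first move.** It fixes $t$, hence $\omega'$ and $v$. A flip is undone uniquely at $v$. A push is undone once we know which of the two neighbors of $v$ along $\omega'$ was created with it. There are $3$ choices in all, and they determine $\omega$.
4. **The site $p$.** It is at distance $d-1$ from $v$, which leaves $4(d-1)^2+2\le4d^2$ choices.

By (F2), $d\le2\ell$ and $2\ell+7\le2.3\,\ell$. The product of the four numbers is at most $72\cdot16\cdot(2.3)^3\,\nu\ell^5<2\cdot10^4\,\nu\ell^5$. This proves (c). ∎

## 3. Relative frequencies and free energies

The form usually adopted for a globule of fixed topology is [6,7]

$$
Z_{k,N}\sim A_k\,e^{\kappa_kN}\,e^{\sigma_kN^{2/3}}\,N^{\alpha_k-2}, \tag{7}
$$

and Eq. (1) requires $\kappa_k$, $\sigma_k$ and $\alpha_k$ to be independent of $k$. We compare partition functions directly, without using Eq. (7).

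Let $S_d(\omega)$ be the number of sites at distance exactly $d$ from $\omega$. Let $\langle S_d\rangle_{k,N}$ be its thermal average at fixed type and length. For every $d\ge1$ and every ring of length $N$,

$$
S_d(\omega)\ge2N^{2/3}. \tag{8}
$$

Indeed, by (F3), at least $N^{2/3}$ parallel lattice lines meet the ring. On each of them the distance to the ring vanishes somewhere, changes by at most one per site, and diverges in both directions. It therefore equals $d$ at least twice.

**Theorem 1.** *Let $k$ be any knot and $J$ a prime knot. Put $\ell=\ell_J$ and $d=3\ell/2+10$, and let $\nu$ be the multiplicity of $J$ in $k\#J$. For every $\beta\ge0$ and every even $N\ge\ell_k$,*

$$
Z_{k\#J,\,N+2\ell+6}\ \ge\ \frac{\langle S_d\rangle_{k,N}}{2\cdot10^4\,\nu\,\ell^5}\,Z_{k,N}\ \ge\ \frac{N^{2/3}}{10^4\,\nu\,\ell^5}\,Z_{k,N}. \tag{9}
$$

*Proof.* Give the pair $(\omega,p)$ the weight $e^{\beta c(\omega)}$. The total weight of the pairs in Lemma 2, up to translation, is $\langle S_d\rangle_{k,N}Z_{k,N}$. By part (a), each pair is sent to a ring counted on the left of Eq. (9), of at least the same weight. Part (c) bounds the number of pairs sent to any one ring. This gives the first inequality, and Eq. (8) gives the second. ∎

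The constant in Eq. (9) does not depend on temperature. The bound thus covers the swollen phase, the $\Theta$ point and the whole collapsed phase.

### 3.1 Knot frequencies

To compare frequencies we must remove the shift in length. With $\gamma=\ln6+2\beta$, we have for even $N\ge\ell_k$

$$
1\le Z_{k,N}\le Z_{k,N+2},\qquad Z_{k,N}\le e^{\gamma N}. \tag{10}
$$

For the monotonicity, push upward one horizontal step of the highest layer. The new highest layer contains a single step, so the operation is injective, and it loses no contact. The upper bound holds because there are at most $6^N$ rings, each with at most $2N$ contacts.

Fix $0<\varepsilon<1$. Call an even $N\ge\ell_k$ *$\varepsilon$-regular* for $k$ if

$$
Z_{k,N}\le e^{\gamma(N-M)/\varepsilon}\,Z_{k,M}\quad\text{for all even } M \text{ with } \ell_k\le M\le N. \tag{11}
$$

The next statement is a discrete form of Riesz's rising sun lemma.

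**Lemma 3.** *For every even $X\ge\ell_k$, at most $\varepsilon X/2$ of the even lengths in $[\ell_k,X]$ fail to be $\varepsilon$-regular.*

*Proof.* Let $N_1\le X$ be the largest irregular length, and choose $M_1<N_1$ violating Eq. (11). Let $N_2\le M_1$ be the largest irregular length not exceeding $M_1$, choose $M_2$ likewise, and continue. The intervals $(M_i,N_i]$ are disjoint and contain all irregular lengths up to $X$. By Eq. (10),

$$
\frac\gamma\varepsilon\sum_i(N_i-M_i)\le\sum_i\ln\frac{Z_{k,N_i}}{Z_{k,M_i}}\le\ln Z_{k,X}\le\gamma X .
$$

Each interval contains $(N_i-M_i)/2$ even integers, and the claim follows. ∎

The regular lengths do not depend on the knot to be added. The main result therefore holds for all $J$ simultaneously.

**Theorem 2.** *Let $k$ be any knot, and let $J=J_1\#\cdots\#J_f$ with $f\ge1$ and each $J_i$ prime. Put $L=\sum_i\ell_{J_i}$ and $m=2L+6f$, and let $F$ be the number of prime factors of $k\#J$. For every $\beta\ge0$ and every even $N\ge\ell_k+5L$,*

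$$
Z_{k\#J,N}\ \ge\ e^{-m}\left(\frac{N^{2/3}}{F}\right)^{f}Z_{k,N-m}. \tag{12}
$$

*If, in addition, $N$ is $\varepsilon$-regular for $k$, then*

$$
\frac{P_{k\#J,N}}{P_{k,N}}\ \ge\ e^{-4\gamma L/\varepsilon}\left(\frac{N^{2/3}}{F}\right)^{f}. \tag{13}
$$

*Proof.* By (F2), $m\le9L/4$. Hence $N-m\ge\ell_k$ and $N-m\ge N/2$.

Starting from length $N-m$, apply Theorem 1 to $J_1,\dots,J_f$ in turn. Every intermediate length is at least $N/2$, and every multiplicity is at most $F$. So the $i$-th application gains a factor of at least

$$
\frac{N^{2/3}}{2\cdot10^4\,F\,\ell_{J_i}^5}.
$$

Since $2\cdot10^4\ell^5\le e^{2\ell+6}$ for $\ell\ge24$, this proves Eq. (12).

For regular $N$, use Eq. (11) with $M=N-m$. Since $\gamma/\varepsilon\ge\ln6$,

$$
m\left(1+\frac\gamma\varepsilon\right)\le\frac94\left(1+\frac1{\ln6}\right)\frac{\gamma L}{\varepsilon}\le\frac{4\gamma L}{\varepsilon},
$$

and Eq. (13) follows. ∎

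**Corollary 1.** *Fix $\beta\ge0$, a knot $k$ and a knot $J$ with $f\ge1$ prime factors. For any function $g(N)\to\infty$, the inequality*

$$
P_{k\#J,N}/P_{k,N}\ge N^{2f/3}/g(N)
$$

*holds on a set of density one among the even integers. In particular, $P_{J,N}/P_{\emptyset,N}$ has no finite limit, for any nontrivial knot and at any temperature.*

*Proof.* For each $\varepsilon$, Eq. (13) shows that all sufficiently large exceptions are $\varepsilon$-irregular. By Lemma 3 their upper density is at most $\varepsilon$, and $\varepsilon$ is arbitrary. ∎

## 4. The role of prime factors and minimal lengths

If $Z_{k,N+2}/Z_{k,N}$ is bounded in $N$, then every length is $\varepsilon$-regular for a small enough $\varepsilon$. In that case Eq. (2) holds for all large even $N$. This applies whenever Eq. (7) is valid, and it constrains the parameters there.

**Corollary 2.** *Suppose that Eq. (7) holds for $k$ and for $k\#J$, with equal values of $\kappa$ and of $\sigma$. If $J$ has $f$ prime factors, then*

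$$
\alpha_{k\#J}\ge\alpha_k+\tfrac23f . \tag{14}
$$

*Proof.* The ratio of the two partition functions is asymptotic to a positive constant times $N^{\alpha_{k\#J}-\alpha_k}$. Compare with Eq. (13). ∎

Prime and composite knots are therefore not on the same footing in the globule. The minimal length remains relevant, as anticipated in Ref. [7], since it bounds the cost of a knot that the surface entropy has to repay. By Eq. (13), a prime knot $J$ is more frequent than the unknot at every $\varepsilon$-regular length $N>\exp(6\gamma\ell_J/\varepsilon)$.

Nor can the ranking of knots by frequency, studied in Ref. [6], settle into a fixed order.

**Corollary 3.** *Fix $\beta$, $k$, $\varepsilon$ and $r>0$. At every sufficiently large length $N$ that is $\varepsilon$-regular for $k$, more than $N^r$ knot types are more frequent than $k$.*

*Proof.* Choose $q>2r$ distinct prime knots, and let $\ell_*$ be the largest of their minimal lengths. Let $J$ contain each of them between $1$ and $\sqrt N$ times. By (F1) this gives $\lfloor\sqrt N\rfloor^q>N^r$ distinct types $k\#J$.

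For all of them, $L\le f\ell_*$, and both $L$ and $F$ are $O(\sqrt N)$. So Theorem 2 applies for large $N$. The right side of Eq. (13) is at least $(e^{-4\gamma\ell_*/\varepsilon}N^{2/3}/F)^f$, which exceeds one for large $N$. ∎

Delocalization offers no way around these conclusions. In every ring produced by Lemma 2, the factor $J$ is held by a ball of diameter less than $\ell_J+4$. Let $Q$ be the probability of this event among rings of type $k\#J$ and length $N+2\ell_J+6$. Then Eq. (9) remains true with its left side multiplied by $Q$. If tight knots become rare, so that $Q\to0$, the lower bound on the ratio only grows faster.

These results contradict the extrapolation in Ref. [7], but not its data. Our constants are far too small to be tested at the simulated lengths. Moreover, the fit reported there for the trefoil at $1/T=0.48$ has $M_{3_1}\approx714$ over $400\le N\le1000$. On a log-log scale its slope $M_{3_1}/N$ runs from about $1.8$ to about $0.7$. The measured ratio is thus still growing at least as fast as $N^{2/3}$ throughout that window.

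## 5. Effects of the surface entropy in translocation

Following Refs. [5,7], consider a ring threaded through a pore in an impenetrable wall. It forms two non-interacting loops with fixed knots $k_1$ and $k_2$, which exchange length.

We model a loop as a ring in the half-space $x_3\ge1$ containing a prescribed directed step of the layer $x_3=1$, called the anchor. Let $W_{k,l}$ be the partition function of such loops of type $k$ and length $l$. With $l_1+l_2=N$,

$$
\mathrm{Prob}(l_1)\propto W_{k_1,l_1}\,W_{k_2,N-l_1}. \tag{15}
$$

The simulations of Ref. [7] show two peaks, each corresponding to one short loop. The free energy proposed there gives them weights whose ratio stays finite as $N\to\infty$.

Any ring can be anchored by one of its lowest horizontal steps, and the push used in Eq. (10) can be chosen to avoid the anchor. Hence Eq. (10) and Lemma 3 also hold for $W$. In this section regularity refers to the sequence $W_{k_1,l}$.

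**Theorem 3.** *Let $k_2=k_1\#J$, where $J$ has $f\ge1$ prime factors. Fix $\beta\ge0$, $\varepsilon\in(0,1)$ and $b\ge\ell_{k_1}$. There is a constant $C$ such that, for all large $\varepsilon$-regular $N$,*

$$
\mathrm{Prob}(l_2\le b)\ \le\ C\,N^{-2f/3}\,\mathrm{Prob}(l_1\le b). \tag{16}
$$

*Proof.* We first adapt Theorem 1 to the wall. Fix a prime factor of $J$, with $d$ as in Eq. (5). Call a site $p$ admissible for a loop if:

- it is at distance $d$ from the loop;
- its height satisfies $p_3\ge d+1$;
- it is at distance greater than $d$ from both ends of the anchor.

By Lemma 2(b), the construction at such a site stays in the half-space and preserves the anchor.

We count the sites satisfying the first two conditions, for a loop of length $l$. Suppose first that at least $l/2$ vertices have height at least $d+1$. By (F3), at least $(l/2)^{2/3}$ parallel lines meet these vertices. Moving from such a vertex along its line, upward if the line is vertical, we reach a site at distance $d$ from the loop. Its height is at least $d+1$.

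Otherwise more than $l/2$ vertices lie in the first $d$ layers, so at least $l/(2d)$ vertical lines meet the loop. Moving upward from an occupied site on such a line, we reach distance $d$ from the loop after at least $d$ steps. The height is again at least $d+1$.

The third condition removes at most $2(4d^2+2)$ sites. For large $l$, every loop therefore has at least $l^{2/3}/2$ admissible sites. Arguing as in Theorem 1, once for each factor of $J$, we obtain

$$
W_{k_2,l}\ge c_1\,l^{2f/3}\,W_{k_1,l-m} \tag{17}
$$

for all large even $l$. Here $c_1>0$ is independent of $l$, and $m$ is as in Theorem 2.

By Eq. (10), the weight of the event $l_2\le b$ is at most $b\,e^{\gamma b}\,W_{k_1,N}$. Put $a=\ell_{k_1}$. By Eqs. (17) and (11), the weight of the event $l_1\le b$ is at least

$$
W_{k_1,a}\,W_{k_2,N-a}\ \ge\ c_1(N-a)^{2f/3}\,e^{-\gamma(a+m)/\varepsilon}\,W_{k_1,N}.
$$

Dividing the two estimates gives Eq. (16). ∎

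For these pairs of knots, the bias thus has the direction described in Ref. [7], but it does not saturate. Along regular lengths, the probability that the more complex loop is squeezed to a bounded size tends to zero.

## 6. Conclusions

The knot spectrum of an isolated lattice ring has no finite limit at any temperature. However tightly the interior is packed, the surface provides order $N^{2/3}$ places for each new prime factor. This suffices to make every nontrivial knot overtake the unknot, and to make every knot lose its rank to more complex ones.

Several points remain open.

- **The exact exponent.** The first inequality in Eq. (9) would give a full power of $N$ per prime factor if $\langle S_d\rangle_{k,N}$ grew linearly in $N$, that is, if globules of fixed topology had a positive density of cavities. We expect this but have not proved it. No better deterministic bound is possible, since $S_d$ is of order $N^{2/3}$ for a ring filling a cube.
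- **The exceptional lengths.** Removing them by our method needs an upper bound on $Z_{k,N+2}/Z_{k,N}$. A direct local argument is obstructed by rings of every knot type that admit no shortening or length-preserving BFACF move [14].
- **Upper bounds.** We prove none on relative frequencies. In particular, ratios between two prime knots might still have the universal limits suggested in Ref. [7].
- **Confinement.** Rings that fill a rigid cavity [15] have no free surface, and our argument does not apply to them.
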